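\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Defn}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\refname}{Literature Cited}

\begin{document}

\begin{center}
{\LARGE Gap Diffusions with a Given Marginal:\\[2mm] A Short Proof without Discretisation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Key Words: Gap diffusion, local time, fixed point theorem, Skorokhod embedding.

\begin{abstract}
This article gives a short proof of a theorem of Noble and of Ekstr\"om, Hobson, Janson and Tysk: every probability law $\mu$ on $\R$ with a finite mean is the law, at a given time $t>0$, of a martingale gap diffusion started from that mean.

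The method is to prescribe the expected local time of the process instead of its law. The integral of the expected local time against the string measure is at most $t$. Because of this inequality, an explicit map preserves a compact convex set of strings, and every fixed point of the map solves the problem. The law $\mu$ is never approximated.
\end{abstract}

\section{Introduction}

\subsection{The Result and Method of Proof}

Let $\mu$ be a probability measure on $\R$ with finite mean $e_0$, and let $t>0$. The main theorem of Noble~\cite{N} states that some gap diffusion $X$, started from $e_0$, has law $\mu$ at time $t$. It is restated below as theorem~\ref{thmain}, and proved from textbook properties of Brownian local time and the Schauder--Tychonoff theorem.

The gap diffusion with string $m$ is a time change of a Wiener process $W$, so that $X_t=W(\tau_m)$ for a stopping time $\tau_m$. Let $V_m(x)$ be the expected local time of $W$ at $x$ up to $\tau_m$. Tanaka's formula suggests looking for a string such that $V_m$ equals
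\[ U(x)=\int (y-x)^+\mu(dy)-(e_0-x)^+ . \]
Such a string is found in three steps.
\begin{enumerate}
\item The function $V_m$ depends continuously on $m$, and $\int V_m\,dm\le t$ (section~\ref{secloc}).
\item Mass is added to the string where $V_m>U$ and removed where $V_m<U$, by the map
\[ m\longmapsto R_m\,m+(R_m-1)^+e^{-|x|}dx,\qquad R_m=\min(V_m/U,\,2). \]
By the first step, this map has a fixed point. At a fixed point, $V_m\le U$, with equality on the support of the string (section~\ref{secfp}).
\item The difference $U-V_m$ is convex on each gap in the support. It therefore vanishes identically, and $X_t$ has law $\mu$ (section~\ref{secmain}).
\end{enumerate}

\subsection{Background}

The theorem was proved independently by Noble~\cite{N} and by Ekstr\"om, Hobson, Janson and Tysk~\cite{EHJT}. Both proofs begin with laws of finite support. For these, \cite{N} passes through geometric, negative binomial and gamma times, using a regularised fixed point problem for matrices. The shorter proof in~\cite{EHJT} shows that the map from strings to laws has degree $\pm1$, by an induction on the number of atoms that uses relative homology. Both articles then approximate a general law, establish bounds on the approximating strings and identify a limit. Drift and killing are treated along the lines of~\cite{N} in~\cite{N2}. Much earlier, Monroe~\cite{Mon} used additive functionals to embed laws in symmetric stable processes, without requiring the martingale property.

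The proof given here has no finite state space stage, no computation of a degree and no passage to the limit in $\mu$. Atoms, gaps and unbounded support need no separate treatment.

Several ingredients are borrowed. Lemma~\ref{lmmclock}, on the time change, is essentially contained in section 3 of~\cite{EHJT}; it is proved again in full. Describing a stopped law by its potential is classical in Skorokhod embedding (see Chacon and Walsh~\cite{CW}), and the third step is the domination principle of potential theory in one dimension. For an independent exponential time, Cox, Hobson and Ob\l{}\'oj~\cite{CHO} showed that a multiple of $\mu(dx)/U(x)$ is a suitable string. Adding a constant to $U$, as in part (b) of theorem~\ref{thmain}, has a counterpart for exponential times in Klimmek~\cite{Kl}. The map in the second step is modelled on the adjustment maps of equilibrium theory, such as that of Nash~\cite{Na}, with $\int V_m\,dm\le t$ in the role of Walras' law.

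\subsection{Motivation}

In finance, $\mu$ is the law implied by the call prices at one maturity $t$, and the theorem provides a time homogeneous martingale model that reproduces those prices. The quantity $U(x)$ is the time value of the call with strike $x$. The map above slows the model down at strikes where its time value is too high, and speeds it up where its time value is too low.

\section{Definitions and Results}

\subsection{Strings and gap diffusions}

Let $W$ be a standard Wiener process with $W(0)=e_0$, with its usual augmented filtration. Its local time $\phi$ is normalised, as in~\cite{N}, by $\int_0^u{\bf 1}_A(W(r))\,dr=2\int_A\phi(u,x)\,dx$.

\begin{Defn}[String, gap diffusion]\label{defgap}
Let $I=(L_0,L_1)$, where $-\infty\le L_0<e_0<L_1\le+\infty$. Let ${\cal M}(I)$ be the set of Borel measures on $I$ that are finite on compact subsets of $I$. For $m\in{\cal M}(I)$, the {\em string measure} $m^*$ on $\R$ consists of $m$ together with an infinite atom at each finite end point of $I$. With the conventions $0\cdot\infty=0$ and $\inf\emptyset=\infty$, set
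\[ T_m(u)=\int_\R\phi(u,x)\,m^*(dx),\qquad T_m^{-1}(s)=\inf\{u\ge0: T_m(u)>s\}. \]
If $m^*\ne0$, the {\em gap diffusion} with string $m^*$, started from $e_0$, is $X_s=W(T_m^{-1}(s))$.
\end{Defn}

\noindent This is the standard construction of the strong Markov process with generator $\frac{d^2}{dm^*dx}$; see Knight~\cite{Kn} and Kotani and Watanabe~\cite{KW}. Finite end points of $I$ are traps. As in~\cite{N} and~\cite{EHJT}, a process started outside $\supp m^*$ jumps into that set at time $0$.

\paragraph{Standard facts} The following properties of local time will be used (Revuz and Yor~\cite{RY}, chapter VI).
\begin{enumerate}
\item[(W1)] Almost surely, $\phi$ is jointly continuous and, for every $x$, the function $\phi(\cdot,x)$ is non-decreasing from $\phi(0,x)=0$ to $\phi(\infty,x)=\infty$, and is constant on each time interval on which $W\ne x$.
\item[(W2)] If $\sigma$ is a stopping time then, almost surely on $\{\sigma<\infty\}$, $\phi(u,W(\sigma))>\phi(\sigma,W(\sigma))$ for all $u>\sigma$. This is the strong Markov property combined with the immediate growth of local time at the starting point.
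\item[(W3)] (Tanaka's formula.) For each $x$, the processes $(W(u)-x)^+-\phi(u,x)$ and $|W(u)-x|-2\phi(u,x)$ are martingales.
\end{enumerate}

The set ${\cal M}(I)$ carries the vague topology: $m_n\to m$ when $\int g\,dm_n\to\int g\,dm$ for every $g\in C_c(I)$, the continuous functions with compact support in $I$. It is thus a convex subset of the Hausdorff locally convex space of linear functionals on $C_c(I)$. Three facts from analysis will be used.
\begin{enumerate}
\item[(A1)] If $m_n\to m$ and continuous functions $f_n$ converge to $f$ locally uniformly on $I$, then $\int gf_n\,dm_n\to\int gf\,dm$ for all $g\in C_c(I)$. This holds because $\sup_n\int|g|\,dm_n<\infty$.
\item[(A2)] (Helly.) For $C<\infty$, the measures on $I$ of total mass at most $C$ form a compact metrisable set.
\item[(A3)] (Schauder--Tychonoff; \cite{Ru}, theorem 5.28.) Every continuous map of a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
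\end{enumerate}

\paragraph{Notation} The time $t>0$ is fixed throughout. Set
\[ H=\inf\{u\ge0:W(u)\notin I\},\qquad \tau_m=T_m^{-1}(t),\qquad V_m(x)=\E[\phi(\tau_m,x)]\in[0,\infty]. \]
If $m^*\neq0$, then $T_m(u)\to\infty$ by (W1), so $\tau_m<\infty$ almost surely. In this case $F_m$ denotes the distribution function of $X_t=W(\tau_m)$. The remaining case, $m^*=0$, means that $m=0$ and $I=\R$; then $\tau_m=H=\infty$ and $V_m\equiv\infty$. Finally, $G={\bf 1}_{[e_0,\infty)}$ is the distribution function of $W(0)$.

\subsection{Results}

The first result makes no reference to a target law.

\begin{Th}[Fixed Point Theorem]\label{thfp}
Let $U:\R\to[0,\infty)$ be bounded and continuous, with $\{U>0\}=I$. Then there is an $m\in{\cal M}(I)$ with $m^*\ne0$ such that
\[ V_m\le U\quad\mbox{on }\R,\qquad V_m=U\quad\mbox{on }\supp m^* . \]
\end{Th}

\noindent It is proved in section~\ref{secfp}. The second result, deduced from it in section~\ref{secmain}, contains theorem 2.9 of~\cite{N}.

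\begin{Th}[Gap diffusion with a given marginal]\label{thmain}
Let $t>0$, let $\mu$ be a probability measure on $\R$ with $\int|x|\,\mu(dx)<\infty$, and let $e_0=\int x\,\mu(dx)$. There is a string measure $m^*$ whose gap diffusion $X$, started from $e_0$, satisfies
\[ \mathbb{P}(X_t\le x)=\mu((-\infty,x])\qquad\forall x\in\R. \]
Either one of the following may be required in addition:
\begin{enumerate}
\item[(a)] $(X_s)_{0\le s\le t}$ is a martingale;
\item[(b)] $I=\R$ and $m^*$ is a finite measure.
\end{enumerate}
\end{Th}

\paragraph{Remark on conventions} Definition~\ref{defgap} allows $m$ to have infinite mass near a trap, as in~\cite{CHO} and~\cite{EHJT}. The definitions printed in~\cite{N} ask for finite mass there. A trap of that kind always carries an atom of the law of $X_t$ (see the end of section~\ref{secmain}), so it cannot be used for the uniform law, for example. Part (a) is the martingale form of the theorem, as in~\cite{EHJT}. Part (b) gives a string that meets definition 2.3 of~\cite{N} to the letter.

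\section{The time change and the expected local time}\label{secloc}

Two lemmas are needed. The first concerns individual paths and the second takes expectations.

\begin{Lmm}\label{lmmclock}
Let $m\in{\cal M}(I)$. Almost surely:
\begin{enumerate}
\item[(i)] $\tau_m\le H$ and $\int\phi(\tau_m,x)\,m(dx)\le t$;
\item[(ii)] $W(\tau_m)\in\supp m^*$ if $\tau_m<\infty$;
\item[(iii)] if $m_n\to m$, then $\tau_{m_n}\to\tau_m$ in $[0,\infty]$.
\end{enumerate}
\end{Lmm}

\paragraph{Proof} By (W2) and the infinite atom at $W(H)$, $T_m(u)=\infty$ for $u>H$. Hence $\tau_m\le H$. Since $T_m(u)\le t$ for $u<\tau_m$, monotone convergence gives the rest of (i).

For $r\le u<H$, the function $\phi(r,\cdot)$ vanishes outside the compact set $W([0,u])\subset I$. It follows that, on $[0,H)$, the function $T_m$ is finite and continuous, and $T_{m_n}\to T_m$ pointwise whenever $m_n\to m$.

Consider the stopping time $\sigma=\inf\{u:T_m(u)\ge t\}$, so that $\sigma\le\tau_m\le H$. If $\sigma=H$, then $\tau_m=\sigma$ and (ii) is clear. If $\sigma<H$, then $\sigma>0$ and $T_m(u)<t=T_m(\sigma)$ for $u<\sigma$. Thus $T_m$ is not constant on any neighbourhood of $\sigma$, and (W1) forces $W(\sigma)\in\supp m^*$. For $u>\sigma$, the continuous non-negative function $\phi(u,\cdot)-\phi(\sigma,\cdot)$ is positive at $W(\sigma)$ by (W2). Its integral against $m^*$ is therefore positive, so $T_m(u)>t$. Again $\tau_m=\sigma$, and (ii) holds.

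For (iii), if $u<\tau_m=\sigma$, then $T_m(u)<t$, so $\tau_{m_n}\ge u$ for large $n$. If $\tau_m<u<H$, then $T_m(u)>t$, so $\tau_{m_n}\le u$ for large $n$. If $\tau_m=H$, then $\tau_{m_n}\le\tau_m$ by (i). \qed

\begin{Lmm}\label{lmmV}
Let $m\in{\cal M}(I)$.
\begin{enumerate}
\item[(i)] $V_m=0$ outside $I$, and
\begin{equation}\label{eqbudget} \int V_m\,dm\le t. \end{equation}
\item[(ii)] If $m^*\ne0$, then $V_m$ is finite and continuous, with
\begin{equation}\label{eqslope} V_m(y)-V_m(x)=\int_x^y(F_m(z)-G(z))\,dz\qquad\forall x<y. \end{equation}
\item[(iii)] If $m_n\to m$, then $V_{m_n}\to V_m$ pointwise. The convergence is locally uniform if $m\ne0$.
\end{enumerate}
\end{Lmm}

\paragraph{Proof} Part (i) follows from lemma~\ref{lmmclock}(i), (W1) and Tonelli's theorem.

For (ii), let $b(w)=(w-x)^+-(w-y)^+=\int_x^y{\bf 1}_{\{w>z\}}\,dz$, a bounded continuous function. By (W3) and optional stopping,
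\[ \E[\phi(\tau_m\wedge k,x)]=\E[\phi(\tau_m\wedge k,y)]+\E[b(W(\tau_m\wedge k))-b(W(0))]. \]
Letting $k\to\infty$, monotone and bounded convergence give $V_m(x)=V_m(y)+\int_x^y(G-F_m)\,dz$. Hence $V_m$ is either finite everywhere or infinite everywhere. Since $m\ne0$ or $I\ne\R$, part (i) excludes the second possibility.

For (iii), suppose first that $m=0$. Then $\tau_m=H\ge\tau_{m_n}$, so $V_{m_n}\le V_m$. Lemma~\ref{lmmclock}(iii) and Fatou's lemma give $\liminf_n V_{m_n}\ge V_m$.

Now suppose that $m\ne0$, and choose $g\in C_c(I)$ with $0\le g\le1$ and $\int g\,dm>0$. Then $m_n\ne0$ for large $n$. By lemma~\ref{lmmclock}(iii), $W(\tau_{m_n})\to W(\tau_m)$ almost surely, so $F_{m_n}\to F_m$ almost everywhere. Set $a_n=V_{m_n}(e_0)-V_m(e_0)$. By (\ref{eqslope}), $V_{m_n}-a_n\to V_m$ locally uniformly, and it remains to show that $a_n\to0$. By (A1),
\begin{equation}\label{eqone} \int g\,(V_{m_n}-a_n)\,dm_n\longrightarrow\int g\,V_m\,dm. \end{equation}
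By (A1) again, and the joint continuity of $\phi$,
\[ \int g(x)\phi(\tau_{m_n},x)\,m_n(dx)\longrightarrow\int g(x)\phi(\tau_m,x)\,m(dx)\qquad\mbox{almost surely}. \]
These random variables lie in $[0,t]$ by lemma~\ref{lmmclock}(i), so their expectations converge:
\begin{equation}\label{eqtwo} \int g\,V_{m_n}\,dm_n\longrightarrow\int g\,V_m\,dm. \end{equation}
Subtracting (\ref{eqone}) from (\ref{eqtwo}) gives $a_n\int g\,dm_n\to0$. Since $\int g\,dm_n\to\int g\,dm>0$, it follows that $a_n\to0$. \qed

\section{Proof of theorem~\ref{thfp}}\label{secfp}

Let $\gamma(dx)=e^{-|x|}dx$ on $I$, let $C=t+\int U\,d\gamma<\infty$, and set
\[ K=\Big\{m\in{\cal M}(I):\int U\,dm\le C\Big\}. \]
This set is non-empty and convex. Since $U$ is continuous and positive on $I$, multiplication by $U$ is a homeomorphism of $K$ onto the set in (A2). Hence $K$ is compact and metrisable.

For $m\in K$, define on $I$
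\[ R_m=\min(V_m/U,\,2),\qquad {\cal A}(m)=R_m\,m+(R_m-1)^+\,\gamma . \]
The function $R_m$ is continuous: this follows from lemma~\ref{lmmV}(ii) if $m^*\ne0$, and $R_m\equiv2$ if $m^*=0$.

\paragraph{Part 1: ${\cal A}$ has a fixed point} Since $UR_m\le V_m$ and $(R_m-1)^+\le1$, inequality (\ref{eqbudget}) gives
\[ \int U\,d{\cal A}(m)\le\int V_m\,dm+\int U\,d\gamma\le C. \]
Thus ${\cal A}$ maps $K$ into $K$.

Let $m_n\to m$ in $K$. By lemma~\ref{lmmV}(iii), $R_{m_n}\to R_m$ pointwise, so $(R_{m_n}-1)^+\gamma\to(R_m-1)^+\gamma$ by dominated convergence. If $m\ne0$, then $R_{m_n}\to R_m$ locally uniformly on $I$, and $R_{m_n}m_n\to R_m m$ by (A1). If $m=0$, the same limit holds because $0\le R_{m_n}m_n\le2m_n\to0$. Hence ${\cal A}$ is continuous, and by (A3) it has a fixed point $m$.

\paragraph{Part 2: the fixed point has the stated properties} The equation ${\cal A}(m)=m$ reads
\begin{equation}\label{eqfp} (1-R_m)\,m=(R_m-1)^+\,\gamma . \end{equation}
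Suppose that $R_m>1$ at some point. By continuity, $R_m>1$ on a compact interval $J\subset I$ of positive length. The left side of (\ref{eqfp}) gives $J$ non-positive mass and the right side gives it positive mass, which is impossible.

Therefore $R_m\le1$. It follows that $m^*\ne0$ and that $V_m=R_mU\le U$ on $I$. The right side of (\ref{eqfp}) now vanishes, so $V_m=U$ $m$-almost everywhere. Outside $I$, both functions are zero. Both are continuous on $\R$, so they agree on $\supp m^*$. \qed

\section{Proof of theorem~\ref{thmain}}\label{secmain}

If $\mu=\delta_{e_0}$, take $I=\R$ and $m=\delta_{e_0}$. Then $X\equiv e_0$, and both (a) and (b) hold. Otherwise $Q_0=\inf\supp\mu$ and $Q_1=\sup\supp\mu$ satisfy $Q_0<e_0<Q_1$. Let $F$ be the distribution function of $\mu$, and set
\[ U_0(x)=\int(y-x)^+\mu(dy)-(e_0-x)^+=
\begin{cases}\int(y-x)^+\mu(dy)& x\ge e_0\\[1mm] \int(x-y)^+\mu(dy)& x\le e_0.\end{cases} \]
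The second expression shows that $0\le U_0\le U_0(e_0)<\infty$ and that $\{U_0>0\}=(Q_0,Q_1)$. The first shows that
\begin{equation}\label{eqU} U_0(y)-U_0(x)=\int_x^y(F(z)-G(z))\,dz\qquad\forall x<y. \end{equation}
For (a), take $U=U_0$ and $I=(Q_0,Q_1)$. For (b), take $U=U_0+1$ and $I=\R$. In either case, let $m$ be given by theorem~\ref{thfp}.

\paragraph{Part 1: the law of $X_t$} The function $D=U-V_m$ is continuous, bounded and non-negative, and it vanishes on the non-empty closed set $S=\supp m^*$. By (\ref{eqslope}) and (\ref{eqU}),
\begin{equation}\label{eqD} D(y)-D(x)=\int_x^y(F(z)-F_m(z))\,dz\qquad\forall x<y. \end{equation}
Let $J$ be a connected component of $\R\setminus S$. By lemma~\ref{lmmclock}(ii), $F_m$ is constant on $J$. Since $F$ is non-decreasing, $D$ is convex on the closure of $J$, which is a compact interval or a closed half line. A bounded convex function on such a set attains its maximum at a finite end point. These end points belong to $S$, so $D=0$ on $J$.

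Hence $D\equiv0$. By (\ref{eqD}), $F_m=F$ almost everywhere, and therefore everywhere by right continuity. That is, $X_t$ has law $\mu$.

\paragraph{Part 2: the additional properties} In case (b), $V_m=U\ge1$, so $m(\R)\le t$ by (\ref{eqbudget}).

In case (a), $V_m=U_0$. By (W3) and monotone convergence, as $k\to\infty$,
\[ \E|W(\tau_m\wedge k)-e_0|=2\,\E[\phi(\tau_m\wedge k,e_0)]\longrightarrow2U_0(e_0)=\int|y-e_0|\,\mu(dy). \]
By part 1, the limit equals $\E|W(\tau_m)-e_0|$. Since also $W(\tau_m\wedge k)\to W(\tau_m)$ almost surely, Scheff\'e's lemma gives convergence in $L^1$. The martingale $W(\tau_m\wedge\cdot)$ is therefore uniformly integrable. Optional stopping at the times $T_m^{-1}(s)\le\tau_m$ shows that $(X_s)_{0\le s\le t}$ is a martingale. \qed

\paragraph{Aside: traps and atoms} The following justifies the remark on conventions and is not used in the proof. Suppose that $L_1<\infty$ and $m([e_0,L_1))<\infty$. Divide $[e_0,L_1]$ into $N$ steps of length $\delta<e_0-L_0$. By scaling, there is a constant $c$, independent of $\delta$, such that with positive probability a Wiener process started from $x$ leaves $(x-\delta,x+\delta)$ on the right with all its local times at most $c\delta$. By the strong Markov property, $W$ makes $N$ such steps in succession with positive probability. Each point lies in at most two of the $N$ intervals, so on this event $T_m(H)\le2c\delta\,m((e_0-\delta,L_1))$. This is less than $t$ for large $N$, and hence $\mathbb{P}(X_t=L_1)>0$.

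\section{Conclusion}

Once the problem is written as $V_m=U$, the inequality $\int V_m\,dm\le t$ supplies an invariant compact set of strings. A single application of the Schauder--Tychonoff theorem then replaces both stages of the proofs in~\cite{N} and~\cite{EHJT}.

The argument does not depend on starting from a single point. Let $W(0)$ have a law $\mu_0\ne\mu$ that precedes $\mu$ in the convex order, let $G$ be its distribution function, and set $U_0(x)=\int(y-x)^+(\mu-\mu_0)(dy)$. This function is bounded and non-negative, and satisfies (\ref{eqU}). Take for $I$ the open set $\{U_0>0\}$, which need not be an interval, and give $m^*$ an infinite atom at each point outside $I$. Sections~\ref{secloc} and~\ref{secfp} and part 1 of section~\ref{secmain} apply unchanged. In part 2, the term $\E|W(0)-e_0|$ is added to the two middle expressions of the display. The result is a martingale gap diffusion that carries $\mu_0$ to $\mu$ in time $t$.

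As in~\cite{N} and~\cite{EHJT}, only existence is obtained. The proof does not decide whether the martingale solution is unique, or whether the iterates of ${\cal A}$ converge.

\end{document}
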